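\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\divv}{\operatorname{div}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Fractional Navier--Stokes--Voigt equations]
{A short proof of the attractor dimension bounds for the 3D fractional Navier--Stokes--Voigt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Ilyin, Kalantarov and Zelik for the fractal dimension of the attractor of the 3D fractional Navier--Stokes--Voigt equations. Their argument combines three spectral inequalities and distinguishes three parameter regimes. We use one inequality, derived here from the theorems of Plancherel and Bessel by Rumin's frequency splitting. It gives the bound $6\max\{G^{3/2},G_1^{-3/10}G^{6/5}\}$ for every fractional order $s\in[\frac12,1]$, where $G$ is the Grashof number and $G_1$ is the dimensionless regularization parameter. This implies all three earlier bounds and improves the exponents in each of them.
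\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $A$ be its Stokes operator. This paper concerns the fractional Navier--Stokes--Voigt system
\begin{equation}\label{eq}
\begin{cases}
(1+\alpha^sA^s)\partial_tu+(u,\nabla)u-\nu\Delta u+\nabla p=h,\\
\divv u=0,\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0,
\end{cases}
\end{equation}
for the velocity $u$ and the pressure $p$. The data are the viscosity $\nu>0$, the regularization parameter $\alpha>0$, the order $s\in[\frac12,1]$ and the force $h\in L^2(\Omega)$. They form two dimensionless numbers,
$$
G=\frac{|\Omega|^{1/2}\|h\|_{L^2}}{\nu^2},\qquad G_1=\alpha|\Omega|^{-2/3}.
$$

For $s=1$, global solvability goes back to Oskolkov \cite{Osk}. Kalantarov and Titi \cite{KT} estimated the fractal dimension of the global attractor $\A$, and their bound was lowered by Coti Zelati and Gal \cite{CG} and by Ilyin and Zelik \cite{IZ}. The best estimates that we know of, which also cover $s<1$, form the main theorem of Ilyin, Kalantarov and Zelik \cite[Theorem 1.1]{IKZ}:
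\begin{align}
\dim_f\A&\le C\,(1+G_1^{-s})^{3/2}G^{3/2},&& s\in[\tfrac34,1],\label{old1}\\
\dim_f\A&\le C_1(1+G_1^{-s})^{3/2}G^{6(1-s)},&& s\in[\tfrac12,\tfrac34],\label{old2}\\
\dim_f\A&\le C_2\,(G_1^{-1}G^3)^{6/13},&& s=1,\ \ G_1^3G^4\ll1.\label{old3}
\end{align}
(We have corrected a misprint in the last line; see Remark \ref{misprint}.) Each line has its own trace estimate in \cite{IKZ}. These rest on the Berezin--Li--Yau inequality for the Stokes operator, the Lieb--Thirring inequality, the fractional Cwikel--Lieb--Rozenblum (CLR) inequality, and a comparison of the fractional Stokes operator with fractional Laplacians on $\Omega$ and on $\R^3$.

Our aim is to obtain \eqref{old1}--\eqref{old3} from a single elementary estimate, without quoting any of these results. We prove the following.

\begin{theorem}\label{main}
Let $s\in[\frac12,1]$, $\alpha,\nu>0$ and $h\in L^2(\Omega)$. If $G\le10$, then the attractor $\A$ of \eqref{eq} is a point. For all $G$ and $G_1$,
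\begin{equation}\label{new}
\dim_f\A\le6\max\bigl\{G^{3/2},\ G_1^{-3/10}G^{6/5}\bigr\}.
\end{equation}
In particular, \eqref{old1}, \eqref{old2} and \eqref{old3} hold with $C=C_1=C_2=6$, the last one whenever $G_1^3G^4\le10$.
\end{theorem}

Thus the growth $G^{3/2}$ persists down to $s=\frac12$, where \eqref{old2} gives $G^3$. In the regime of \eqref{old3}, the exponents $\frac6{13}$ and $\frac{18}{13}$ drop to $\frac3{10}$ and $\frac65$. We have not optimized the factor $6$, and the numerical prefactor computed in \cite{IKZ} for \eqref{old1} is smaller. We make no claim about lower bounds.

As in \cite{IKZ}, the framework is the volume contraction method \cite{CFT,CI,T2}. The idea of treating $|\nabla u|$ as a Schr\"odinger potential in the trace is due to Ruelle \cite{Ruelle} and Lieb \cite{Lieb}. Our inequality for such potentials, Proposition \ref{key}, is proved by the splitting argument of Rumin \cite{Ru1,Ru2}; see also Frank \cite{Fr}. Rumin's argument is known to give short proofs of the Lieb--Thirring and CLR inequalities, and we claim no originality for it. The simplification comes from three observations about its use here.
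\begin{itemize}
\item It can be run directly with the weight $m(\lambda)=1+(\alpha\lambda)^s$ of the equation, so that no regimes have to be separated.
\item Monotonicity of $m(\lambda)$ and $\lambda/m(\lambda)$ suffices to pass from Stokes modes to Fourier modes, so that no fractional operators have to be compared.
\item Bounding the potential from below by a constant makes the same inequality do the work of the eigenvalue estimate.
\end{itemize}

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the routine facts about the semigroup. Theorem \ref{main} is proved in Section \ref{s4}. The inequality for orthonormal systems is proved in Appendix \ref{app}.

\section{Preliminaries: scaling, function spaces and the weight}\label{s2}

Put $\ell=|\Omega|^{1/3}$ and measure length, time, velocity and force in the units $\ell$, $\ell^2/\nu$, $\nu/\ell$ and $\nu^2/\ell^3$. This linear change of variables preserves $G$, $G_1$ and the dimension of the attractor. So we assume from now on that
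$$
|\Omega|=\nu=1,\qquad \alpha=G_1,\qquad \|h\|=G.
$$
Here and below $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2$, and $|\cdot|$ is the Euclidean norm of a vector or of the entries of a matrix.

Let $V^0$ and $V^1$ be the closures of the divergence free fields of class $C_0^\infty(\Omega)$ in $L^2$ and in $H^1_0$. Let $\{e_j\}$ be an orthonormal basis of $V^0$ with $Ae_j=\lambda_je_j$, $\lambda_j>0$. The space $V^r$ has the norm $\|v\|_{V^r}^2=\sum_j\lambda_j^r(v,e_j)^2$. In particular, $\|v\|_{V^1}=\|\nabla v\|$, and $V^{-1}$ is the dual of $V^1$. We give the phase space $V^s$ the equivalent inner product
$$
(v,w)_m=\sum_jm(\lambda_j)(v,e_j)(w,e_j),\qquad m(\lambda)=1+(\alpha\lambda)^s,
$$
with norm $\|\cdot\|_m$.

We need two properties of the weight $m$. First, since $0<s\le1$,
\begin{equation}\label{mono}
m(\lambda)\ \text{ and }\ \lambda/m(\lambda)\ \text{ are increasing on }(0,\infty).
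\end{equation}
Second, since $s\ge\frac12$, we have $\lambda^{1/2}\le\alpha^{-1/2}m(\lambda)$, and also $\lambda^{1/2}(\alpha\mu)^s\le\mu^{1/2}m(\lambda)$ for $\lambda\ge\mu>0$. Adding these two inequalities gives
\begin{equation}\label{half}
\frac{\lambda^{1/2}}{m(\lambda)}\le\frac{\mu^{1/2}+\alpha^{-1/2}}{m(\mu)},\qquad\lambda\ge\mu>0.
\end{equation}

The Sobolev inequality $\|v\|_{L^6}^2\le K\|\nabla v\|^2$ holds in $\R^3$ with $K=\frac13(\frac2\pi)^{4/3}<\frac15$, see \cite{Tal}. It extends to vector fields because $|\nabla|v||\le|\nabla v|$. As $|\Omega|=1$, it follows that
\begin{equation}\label{sob}
\|v\|^2\le\|v\|_{L^4}^2\le\|v\|_{L^6}^2\le\tfrac15\|\nabla v\|^2\quad(v\in V^1),\qquad \|h\|_{V^{-1}}^2\le\tfrac15G^2.
\end{equation}
Finally, for $u,v,w\in V^1$ let $\langle B(u,v),w\rangle=((u,\nabla)v,w)$. H\"older's inequality and the embeddings $V^s\subset V^{1/2}\subset L^3$ give the usual bound, and incompressibility the usual cancellation:
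\begin{equation}\label{B}
\|B(u,v)\|_{V^{-1}}\le c\|u\|_m\|\nabla v\|,\qquad\langle B(u,v),v\rangle=0.
\end{equation}
The constant $c$ depends on $\alpha$ and $s$, but it will not enter the dimension bound.

\section{The semigroup and its invariant sets}\label{s3}

Everything in this section is standard. Problem \eqref{eq} is the case $f=h$ of
\begin{equation}\label{abs}
m(A)\partial_tu+Au+B(u,u)=f,\qquad u(0)=u_0.
\end{equation}
We solve it in the Hilbert space
$$
X_T=\{u\in L^2(0,T;V^1):\ m(A)\partial_tu\in L^2(0,T;V^{-1})\}.
$$
By \eqref{B}, this space contains every weak solution of class $L^\infty(0,T;V^s)\cap L^2(0,T;V^1)$. The Lions--Magenes lemma \cite[Lemma III.1.2]{T1}, with pivot space $(V^s,\|\cdot\|_m)$, shows that $X_T$ embeds in $C([0,T];V^s)$. It also shows that $\|u\|_m^2$ is absolutely continuous for $u\in X_T$, with derivative $2\langle m(A)\partial_tu,u\rangle$.

\begin{proposition}\label{wp}
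For every $u_0\in V^s$ and $T>0$, problem \eqref{eq} has a unique solution $u\in X_T$, and
\begin{equation}\label{mean}
\int_0^T\|\nabla u\|^2\,dt\le\tfrac15G^2T+\|u_0\|_m^2.
\end{equation}
The map $S(T):u_0\mapsto u(T)$ is smooth on $V^s$. Its derivative is given by $S(T)'(u_0)v_0=v(T)$, where $v\in X_T$ solves
\begin{equation}\label{var}
m(A)\partial_tv+Av+B(u,v)+B(v,u)=0,\qquad v(0)=v_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in L^2(0,T;V^{-1})$ and $u_1,u_2\in X_T$. Along with \eqref{abs}, consider the linear problem
\begin{equation}\label{lin}
m(A)\partial_tv+Av+B(u_1,v)+B(v,u_2)=f,\qquad v(0)=v_0\in V^s.
\end{equation}
Testing each equation with its solution and using \eqref{B}, we get
\begin{align*}
\tfrac d{dt}\|u\|_m^2+\|\nabla u\|^2&\le\|f\|_{V^{-1}}^2,\\
\tfrac d{dt}\|v\|_m^2+\|\nabla v\|^2&\le2c^2\|\nabla u_2\|^2\|v\|_m^2+2\|f\|_{V^{-1}}^2.
\end{align*}
The first line and \eqref{sob} give \eqref{mean}. By Gronwall's lemma and \eqref{B}, these estimates bound the Galerkin approximations of both problems, in the basis $\{e_j\}$, in $X_T$. Since $X_T$ embeds compactly in $L^2(0,T;V^0)$, we may pass to the limit, and both problems have solutions. The second line gives uniqueness for \eqref{lin}. It also gives uniqueness for \eqref{abs}, because the difference of two solutions $u_1,u_2$ solves \eqref{lin} with zero data.

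Thus $u\mapsto(m(A)\partial_tu+Au+B(u,u),\,u(0))$ is a bijection of $X_T$ onto $L^2(0,T;V^{-1})\times V^s$. By \eqref{B} it is a continuous quadratic polynomial, and by the unique solvability of \eqref{lin} its derivative is invertible at every point. The inverse function theorem gives the remaining assertions.
\end{proof}

The global attractor of the semigroup $S(t)$ is the compact, strictly invariant subset of $V^s$ that attracts all bounded sets; for its existence see \cite[Theorem 3.5]{IKZ}. We do not use the attraction property. In what follows, $\A$ is \emph{any} nonempty compact subset of $V^s$ with $S(t)\A=\A$ for all $t\ge0$.

\begin{lemma}\label{small}
If $G\le10$, then $\A$ is a point.
\end{lemma}

\begin{proof}
By Leray's theorem \cite[Theorem II.1.2]{T1}, the equation $A\bar u+B(\bar u,\bar u)=h$ has a solution $\bar u\in V^1$. Testing it with $\bar u$ gives $\|\nabla\bar u\|\le G/\sqrt5$. For any solution $u$ of \eqref{eq}, the difference $v=u-\bar u$ solves \eqref{lin} with $u_1=u$, $u_2=\bar u$ and $f=0$. By \eqref{sob},
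$$
\tfrac12\tfrac d{dt}\|v\|_m^2+\|\nabla v\|^2\le\|\nabla\bar u\|\,\|v\|_{L^4}^2\le5^{-3/2}G\|\nabla v\|^2\le\tfrac9{10}\|\nabla v\|^2.
$$
Hence $\|v\|_m$ decays exponentially, uniformly over $u_0\in\A$. Since $S(t)\A=\A$, we get $\A=\{\bar u\}$.
\end{proof}

\section{The upper bound for the dimension}\label{s4}

The fractal dimension of $\A$ is
$$
\dim_f\A=\limsup_{\varepsilon\to0}\frac{\log n(\varepsilon)}{\log(1/\varepsilon)},
$$
where $n(\varepsilon)$ is the least number of $\varepsilon$-balls of $V^s$ that cover $\A$. For a bounded operator $L$ in a Hilbert space, let $\omega_N(L)$ be the supremum of the $N$-dimensional volumes of the parallelepipeds spanned by $L\xi_1,\dots,L\xi_N$, taken over orthonormal systems $\xi_1,\dots,\xi_N$. We use the volume contraction theorem in the form due to Chepyzhov and Ilyin \cite{CI}; see also \cite[Theorem 6.20]{Z}.

\begin{theorem}\label{vol}
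Let $S$ be a $C^1$ map of a separable Hilbert space into itself, and let $\A$ be a compact set with $S\A=\A$. If $\sup_{u_0\in\A}\omega_N(S'(u_0))<1$, then $\dim_f\A\le N$.
\end{theorem}

The growth of volumes under \eqref{var} is governed by the trace
$$
\Tr(u,\theta)=-\sum_{k=1}^N\Bigl(\|\nabla\theta_k\|^2+((\theta_k,\nabla)u,\theta_k)\Bigr),
$$
where $u\in V^1$ and the system $\theta=(\theta_1,\dots,\theta_N)\subset V^1$ is orthonormal with respect to $(\cdot,\cdot)_m$. One estimate of this trace serves for all values of the parameters.

\begin{proposition}\label{trace}
For all such $u$ and $\theta$ and every $\mu>0$,
\begin{equation}\label{tr}
\frac{5m(\mu)}\mu\Tr(u,\theta)\le-N+\frac{16}{3\pi^2}\Bigl(\mu^{3/2}+25\,\frac{\mu^{1/2}+\alpha^{-1/2}}{\mu}\,\|\nabla u\|^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put
$$
\rho=\sum_k|\theta_k|^2,\qquad R=\sum_k\|\nabla\theta_k\|^2,\qquad W(x)=\max\{\mu,\,5|\nabla u(x)|\}.
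$$
Since $W\ge5|\nabla u|$,
$$
5\Tr(u,\theta)\le-5R+\int_\Omega W\rho\,dx.
$$
By \eqref{mono}, $m(\lambda)\le m(\mu)(1+\lambda/\mu)$ for all $\lambda>0$. Hence
$$
1=\|\theta_k\|_m^2\le m(\mu)\bigl(\|\theta_k\|^2+\mu^{-1}\|\nabla\theta_k\|^2\bigr).
$$
Summing over $k$ and using $W\ge\mu$, we obtain
$$
\frac{\mu N}{m(\mu)}\le R+\int_\Omega W\rho\,dx.
$$
Add the two estimates and apply Proposition \ref{key}:
$$
5\Tr(u,\theta)+\frac{\mu N}{m(\mu)}\le2\Bigl(\int_\Omega W\rho\,dx-2R\Bigr)\le\frac{16}{3\pi^2}\int_\Omega\frac{W^{5/2}}{m(W)}\,dx.
$$
Where $W=\mu$, the last integrand equals $\mu^{5/2}/m(\mu)$. Elsewhere $W=5|\nabla u|>\mu$, and by \eqref{half} the integrand is at most $25|\nabla u|^2(\mu^{1/2}+\alpha^{-1/2})/m(\mu)$. Since $|\Omega|=1$, multiplication by $m(\mu)/\mu$ gives \eqref{tr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{small} we may assume that $G>10$. Choose
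$$
\mu=\max\{G,\ \alpha^{-1/5}G^{4/5}\},\qquad N=\lfloor6\mu^{3/2}\rfloor.
$$
Then $6\mu^{3/2}$ is the right-hand side of \eqref{new}, and $N>5.95\,\mu^{3/2}$ because $\mu>10$.

Let $u(t)=S(t)u_0$ with $u_0\in\A$, and let $q(t)$ be the upper bound for $\Tr(u(t),\theta)$ given by \eqref{tr}. Take solutions $v_1,\dots,v_N$ of \eqref{var} with orthonormal initial data. The squared volume $\Gamma(t)=\det\bigl((v_i(t),v_j(t))_m\bigr)$ is absolutely continuous, and $\Gamma(0)=1$. At almost every $t$ with $\Gamma(t)>0$, differentiation of the determinant gives Liouville's formula
$$
\Gamma'(t)=2\Gamma(t)\Tr(u(t),\theta(t)),
$$
where $\theta(t)$ is an orthonormal basis of the span of the $v_k(t)$. Here we used $\langle B(u,\theta_k),\theta_k\rangle=0$. Since $\Gamma'=0$ almost everywhere on $\{\Gamma=0\}$, we have $\Gamma'\le2q\Gamma$ almost everywhere. Therefore
$$
\omega_N\bigl(S(T)'(u_0)\bigr)\le\exp\int_0^Tq(t)\,dt.
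$$
Our choice of $\mu$ ensures that $G^2\le\mu^2$ and $\alpha^{-1/2}G^2\le\mu^{5/2}$. Together with \eqref{mean}, this gives
\begin{align*}
\frac{5m(\mu)}\mu\cdot\frac1T\int_0^Tq\,dt&\le-N+\frac{16}{3\pi^2}\Bigl(\mu^{3/2}+5\,\frac{\mu^{1/2}+\alpha^{-1/2}}\mu\,G^2\Bigr)+O(T^{-1})\\
&\le-N+\frac{176}{3\pi^2}\,\mu^{3/2}+O(T^{-1}),
\end{align*}
uniformly in $u_0\in\A$. As $176/(3\pi^2)<5.95$, the right-hand side is negative for large $T$. Theorem \ref{vol}, applied to $S(T)$, gives $\dim_f\A\le N$. This proves \eqref{new}.

It remains to deduce \eqref{old1}--\eqref{old3}, still for $G>10$. The maximum in \eqref{new} is at most
$$
\max\{1,G_1^{-3/10}\}\,G^{3/2}\le(1+G_1^{-s})^{3/2}G^{3/2}.
$$
This gives \eqref{old1}. It also gives \eqref{old2}, since $6(1-s)\ge\frac32$ for $s\le\frac34$. If $G_1^3G^4\le10$, then $G_1G<1$, and so $G_1<1$. The maximum in \eqref{new} then equals $G_1^{-3/10}G^{6/5}\le G_1^{-6/13}G^{18/13}$, which gives \eqref{old3}.
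\end{proof}

\begin{remark}\label{misprint}
The introduction of \cite{IKZ} prints the right-hand side of \eqref{old3} as $C_2(G_1G^3)^{6/13}$. The bound that is stated in detail and proved there, in Theorem 4.4, is $C_2G_1^{-6/13}G^{18/13}$, as in \eqref{old3}. The positive power of $G_1$ cannot have been intended, because it would make the bound tend to zero as $\alpha\to0$. The global attractor is connected and contains all stationary solutions, and these do not depend on $\alpha$. Such a bound would therefore imply uniqueness for the stationary Navier--Stokes problem with an arbitrarily large force.
\end{remark}

\appendix
\section{An inequality for orthonormal systems}\label{app}

In this appendix, $\theta_1,\dots,\theta_N\in V^1$ are orthonormal with respect to $(\cdot,\cdot)_m$, and $\rho=\sum_k|\theta_k|^2$. Only property \eqref{mono} of the weight is used. We extend each $v\in V^1$ by zero to an element of $H^1(\R^3)$ and denote its unitary Fourier transform by $\hat v$. For $E>0$, the low-frequency part of $v$ is the real vector field
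$$
v^E(x)=(2\pi)^{-3/2}\int_{|\xi|^2\le E}\hat v(\xi)e^{ix\cdot\xi}\,d\xi.
$$

\begin{lemma}\label{low}
For all $x\in\R^3$ and $E>0$,
$$
\sum_{k=1}^N|\theta_k^E(x)|^2\le\frac2{\pi^2}\,\frac{E^{3/2}}{m(E)}.
$$
\end{lemma}

\begin{proof}
Write $v\in V^1$ as $v=v_-+v_+$, where $v_-$ consists of the Stokes modes with $\lambda_j\le E$. By \eqref{mono},
$$
\|\nabla v_-\|^2\le\frac E{m(E)}\|v_-\|_m^2,\qquad\|v_+\|^2\le\frac1{m(E)}\|v_+\|_m^2.
$$
The integrals of $|\xi|^{-2}$ and of $1$ over $\{|\xi|^2\le E\}$ are $4\pi E^{1/2}$ and $\frac43\pi E^{3/2}$. The Cauchy--Schwarz inequality and Plancherel's theorem therefore give
\begin{align*}
(2\pi)^3|v^E(x)|^2&\le\Bigl((4\pi E^{1/2})^{1/2}\|\nabla v_-\|+(\tfrac43\pi E^{3/2})^{1/2}\|v_+\|\Bigr)^2\\
&\le\frac{4\pi E^{3/2}}{m(E)}\Bigl(\|v_-\|_m+\tfrac1{\sqrt3}\|v_+\|_m\Bigr)^2
\le\frac{16\pi}3\,\frac{E^{3/2}}{m(E)}\,\|v\|_m^2.
\end{align*}
So each of the three components of $v^E(x)$ is a linear functional of $v$ whose squared norm with respect to $\|\cdot\|_m$ is at most $\frac2{3\pi^2}E^{3/2}/m(E)$. Apply Bessel's inequality to each component and add the results.
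\end{proof}

The next proof is Rumin's argument \cite{Ru1,Ru2}, written in terms of the potential instead of the density.

\begin{proposition}\label{key}
For every measurable function $W:\Omega\to[0,\infty)$,
$$
\int_\Omega W\rho\,dx\le2\sum_{k=1}^N\|\nabla\theta_k\|^2+\frac8{3\pi^2}\int_\Omega\frac{W^{5/2}}{m(W)}\,dx.
$$
\end{proposition}

\begin{proof}
Integrate the inequality $|\theta_k(x)|^2\le2|\theta_k(x)-\theta_k^E(x)|^2+2|\theta_k^E(x)|^2$ over $0<E<W(x)$ and sum over $k$. By Lemma \ref{low},
$$
W(x)\rho(x)\le2\sum_k\int_0^\infty|\theta_k(x)-\theta_k^E(x)|^2\,dE+\frac4{\pi^2}\int_0^{W(x)}\frac{E^{3/2}}{m(E)}\,dE.
$$
Since $E/m(E)$ is increasing, the last integral is at most $\frac23W(x)^{5/2}/m(W(x))$. Now integrate over $x\in\Omega$, and note that by the theorems of Plancherel and Tonelli
$$
\int_0^\infty\!\!\int_{\R^3}|\theta_k-\theta_k^E|^2\,dx\,dE=\int_0^\infty\!\!\int_{|\xi|^2>E}|\hat\theta_k|^2\,d\xi\,dE=\|\nabla\theta_k\|^2.\qedhere
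$$
\end{proof}

\begin{remark}
Up to constants, Proposition \ref{key} is the Lieb--Thirring inequality when $m(\lambda)=1$, and Rumin's form of the CLR inequality (see \cite{Fr}) when $m(\lambda)=\lambda$. For the weight of \eqref{eq}, the integrand $W^{5/2}/m(W)$ grows like $W^{5/2-s}$. With $W$ of the size of $|\nabla u|$, the energy estimate \eqref{mean} controls it as soon as $s\ge\frac12$. This is why the threshold $s=\frac34$ of \eqref{old1} and \eqref{old2} does not appear in \eqref{new}.
\end{remark}

\end{document}
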